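\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\h}{\mathscr{H}}
\newcommand{\hs}{\mathscr{H}^*}
\newcommand{\U}{\mathscr{U}}
\newcommand{\kp}{K_5^{\perp}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\lattice}{Lattice}
\DeclareMathOperator{\intcone}{IntCone}

\title{Sums, Crossings and Hilbert Bases of Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is in the class $\h$ if its cuts form a Hilbert basis. Goddyn, Huynh and Deshpande gave a sufficient condition for a 2-sum to be in $\h$, and deduced that $\h$ contains all $\kp$-minor-free graphs. We give a condition that is necessary and sufficient. We also determine when a 3-clique sum of 3-connected graphs has all its minors in $\h$.

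Let $H_6$ be $\kp$ with an edge added, and let $H_{10}^-$ be the known non-member of $\h$ formed from two copies of $\kp$. We prove that every graph with neither $H_6$ nor $H_{10}^-$ as a minor is in $\h$, and that $H_6$ is best possible. Along the way we supply the computer-free proofs about uncontractions of $K_5$ that those authors asked for. Finally, a graph with $n$ vertices, $3n-5$ edges and crossing number one is in $\h$ if and only if it has no $(K_6\setminus e)$-minor.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $X\subseteq\mathbb R^d$, write $\cone(X)$, $\lattice(X)$ and $\intcone(X)$ for the sets of linear combinations of $X$ with non-negative, integer, and non-negative integer coefficients.

\begin{definition}
We call $X$ a \emph{Hilbert basis} if $\cone(X)\cap\lattice(X)=\intcone(X)$.
\end{definition}

The notion comes from the work of Giles and Pulleyblank~\cite{tdi} on total dual integrality. Here $X$ will be the set of cuts $\delta(S)$, $S\subseteq V(G)$, of a finite simple graph $G$, viewed as vectors in $\{0,1\}^{E(G)}$. We write $\cone(G)$, $\lattice(G)$ and $\intcone(G)$, and we let $\h$ be the class of graphs whose cuts form a Hilbert basis. This class is closed under contraction but not under deletion. We let $\hs$ be the class of graphs all of whose subgraphs are in $\h$. It is the largest minor-closed subclass of $\h$.

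The class $\h$ was introduced by Laurent~\cite{laurent}. It contains $K_5$~\cite{deza} and all $K_5$-minor-free graphs~\cite{fugoddyn}. Laso\'n and Micha\l ek~\cite{LM} observed that it consists of the graphs with a very ample cut polytope; for the stronger property of normality see~\cite{ohsugi,lee}. The strongest general results that we know are due to Goddyn, Huynh and Deshpande~\cite{GHD}. They proved a sufficient condition for a 2-sum to be in $\h$, and used it to show that all $\kp$-minor-free graphs are in $\h$. Here $\kp$ is obtained from $K_5$ by splitting a vertex into two adjacent vertices of degree three. They also showed that $\h$ contains neither a certain 2-sum $H_{10}^-$ of two copies of $\kp$ nor any graph with a $(K_6\setminus e)$-minor.

We first determine exactly when a 2-sum of 2-connected graphs is in $\h$ (Theorem~\ref{twosum}). In particular, the lattice endpoint hypothesis of~\cite{GHD} is necessary. For 3-connected graphs, we show that a 3-clique sum is in $\hs$ if and only if both parts are in $\hs$ and one of them is $K_5$-minor-free (Theorem~\ref{threesum}).

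We then enlarge the minor-closed class of~\cite{GHD}. Let $H_6$ be $\kp$ with one edge added. For a graph $F$, we prove that all graphs with neither $F$ nor $H_{10}^-$ as a minor are in $\h$ if and only if $F$ is a minor of $H_6$ (Theorem~\ref{main}). The proof needs two facts about the uncontractions of $K_5$: they are in $\h$, and their cut cones have a simple description. Deshpande~\cite{tanmay} established such results by computer, and human proofs were requested in~\cite{GHD}. We give these as Theorems~\ref{rank} and~\ref{facets}.

Lastly, we prove the converse of the $K_6\setminus e$ theorem for graphs with one crossing and the largest possible number of edges (Theorem~\ref{crossing}). This gives infinitely many 4-connected non-planar members of $\h$. We do not characterize all of $\h$ or $\hs$; see Section~\ref{open}.

\section{Previous Results}

As in~\cite{GHD}, if $G_1$ and $G_2$ meet in a clique $K$, then $G_1\oplus_KG_2$ is their union, and $G_1+_KG_2$ is their union with the edges of $K$ deleted. The edge of $\kp$ created by the split is called $e$, and $H_{10}^-:=\kp+_e\kp$.

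\begin{lemma}[see \cite{laurent,DL}]\label{basic}
\leavevmode
\begin{enumerate}
\item An integer vector is in $\lattice(G)$ if and only if its sum on every circuit is even, that is, if and only if it is congruent to a cut modulo $2$.
\item The class $\h$ is closed under contraction.
\item If $K$ has at most three vertices, then a vector is in $\cone(G_1\oplus_KG_2)$ if and only if its restrictions are in $\cone(G_1)$ and $\cone(G_2)$. The same holds for $\intcone$.
\end{enumerate}
\end{lemma}

We refer to (3) as \emph{gluing}. Note also that $x$ is a sum of $L$ cuts, possibly empty, if and only if there are subsets $S_v$ of an $L$-element set with $x_{uv}=|S_u\triangle S_v|$ for all edges $uv$. Any one of these subsets may be taken to be empty.

\begin{lemma}[\cite{multiflows,fugoddyn}]\label{noK5}
If $G$ is $K_5$-minor-free, then $G\in\h$, and $\cone(G)$ is defined by $x\ge0$ and the cycle inequalities $x_g\le x(C\setminus g)$, for chordless circuits $C$ and $g\in C$.
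\end{lemma}

\begin{lemma}[\cite{deza,baranovskii}; see {\cite[Section 30.6]{DL}}]\label{complete}
We have $K_5\in\h$. Each facet of $\cone(K_5)$ or $\cone(K_6)$ has the form $-\sum_{i<j}b_ib_jx_{ij}\ge0$. For $K_5$ it is a cycle inequality or a \emph{pentagonal} inequality, where $b$ is a permutation of $(1,1,1,-1,-1)$.
\end{lemma}

We write a facet of $\cone(G)$ as $w\cdot x\ge0$, always scaled so that $w\cdot\lattice(G)=2\mathbb Z$. Then $w$ is integral, since $\lattice(G)$ contains twice each unit vector. A \emph{root} of $w$ is a cut $R$ with $w\cdot R=0$. Unless $w$ is the facet $x_g\ge0$, some root contains the edge $g$.

\begin{lemma}[Switching \cite{BM}]\label{switch}
If $R$ is a root of a facet $w$, then reversing the signs of $w$ on $R$ gives a facet, and $R$ is a root of it.
\end{lemma}

Let $f$ be an edge of $G$. For a vector $y$ on $E(G)\setminus f$, let $I(y)$ be the interval of values $\gamma$ for $f$ such that $(y,\gamma)\in\cone(G)$. Following~\cite{GHD}, $G$ has the \emph{lattice endpoint property} at $f$ if $(y,\gamma)\in\lattice(G)$ whenever $y\in\lattice(G\setminus f)$ and $\gamma$ is a non-zero endpoint of $I(y)$.

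\begin{theorem}[\cite{GHD}]\label{ghd}
\leavevmode
\begin{enumerate}
\item Neither $H_{10}^-$ nor any graph with a $(K_6\setminus e)$-minor is in $\h$.
\item Let $G_1,G_2$ be 2-connected graphs meeting in an edge $f$. If $G_1$, $G_2$, $G_1\setminus f$ and $G_2\setminus f$ are in $\h$, and $G_1$ has the lattice endpoint property at $f$, then $G_1+_fG_2\in\h$.
\end{enumerate}
\end{theorem}

The two parts of the next lemma are a case of Seymour's splitter theorem~\cite{splitter} and a result of Costalonga~\cite[Corollary 1.5]{costalonga}.

\begin{lemma}\label{structure}
Let $G$ be a 3-connected graph with a $K_5$-minor.
\begin{enumerate}
\item $G$ can be built from $K_5$ by adding edges and splitting vertices, with every intermediate graph simple and 3-connected.
\item For each triangle $K$ of $G$, some $K_5$-minor of $G$ has $E(K)$ as a triangle.
\end{enumerate}
\end{lemma}

\section{Negative Results}

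We begin by reading the lattice endpoint property off the facets. Say that $G$ is \emph{tame} at $f$ if $|w_f|\le1$ for every facet $w$ other than $x_f\ge0$. Laurent~\cite{laurent} used a condition of this kind for deleting an edge.

\begin{lemma}\label{tame}
A 2-connected graph $G$ has the lattice endpoint property at $f$ if and only if it is tame at $f$. If it is not tame at $f$, then for every large integer $m$ there are $y^+$ and $y^-$ with $(y^\pm,m)\in\lattice(G)$ and
\[
m+1\in I(y^+)\subseteq(m,\infty),\qquad m+1\in I(y^-)\subseteq(-\infty,m+2).
\]
\end{lemma}

\begin{proof}
Suppose that $G$ is tame at $f$. Let $y\in\lattice(G\setminus f)$, and choose $\gamma_0$ with $(y,\gamma_0)\in\lattice(G)$. At a non-zero endpoint $\gamma$ of $I(y)$, some facet $w$ with $w_f=\pm1$ is tight. Then $\gamma_0-\gamma=\pm w\cdot(y,\gamma_0)$ is even, so $(y,\gamma)\in\lattice(G)$.

Otherwise, some facet $w$ has $|w_f|=k\ge2$ and a root $R$ containing $f$. By switching, we can give $w_f$ either sign. Choose $a\in\lattice(G)$ with $w\cdot a=-2$, and let $r$ be the sum of all roots of $w$. Every other facet inequality is strict at $r$. So for a fixed large $M$ and all $j\ge0$, the vector $z=a+Mr+jR$ satisfies all the other facet inequalities, even after $z_f$ is changed by at most $2$. By varying $j$, we can make $z_f$ any large integer.

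If $w_f=k$, take $z_f=m$. Deleting this entry gives a vector $y^+$ whose interval has lower endpoint $m+2/k$ and contains $m+1$. If $w_f=-k$, take $z_f=m+2$. We get a vector $y^-$ whose interval has upper endpoint $m+2-2/k$ and contains $m+1$. These endpoints also show that the lattice endpoint property fails.
\end{proof}

\begin{theorem}\label{twowild}
Let $G_1,G_2$ be 2-connected graphs meeting in an edge $f$. If neither has the lattice endpoint property at $f$, then $G_1+_fG_2\notin\h$.
\end{theorem}

\begin{proof}
For a common value of $m$, take $y^+$ for $G_1$ and $y^-$ for $G_2$, and let $x=(y^+,y^-)$. Then $x$ is in the lattice, and gluing with the value $m+1$ on $f$ shows that it is in the cone. If $x$ were a sum of cuts, the number of these cuts separating the ends of $f$ would be congruent to $m$ modulo $2$. It would also lie in $I(y^+)\cap I(y^-)\subseteq(m,m+2)$, which is impossible.
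\end{proof}

We next give two more graphs outside $\h$. Let $H_7:=K_5+_KK_5$, where $K$ is a triangle.

\begin{theorem}\label{h7}
Neither $H_7$ nor $K_{4,4}$ is in $\h$.
\end{theorem}

\begin{proof}
Form $H_7$ by joining each of $a,b,c$ to each of $1,2,3,4$ and adding the edges $12$ and $34$. Form $K_{4,4}$ by joining each of $a,a',b,c$ to each of $1,2,3,4$. Give weight $2$ to $12$, $34$ and the edges at $c$. Give the edges from $a$, $b$, $a'$ to $1,2,3,4$ the weights
\[
(1,1,3,1),\qquad(1,1,1,3),\qquad(1,3,1,1).
\]
In either graph the odd edges form a cut, so this vector $x$ is in the lattice. Away from $c$, it is realized by
\[
S_1=\{p\},\ S_2=\{q\},\ S_3=\{p,q,r\},\ S_4=\{r\},\ S_a=\emptyset,\ S_b=\{p,q\},\ S_{a'}=\{p,r\}.
\]
Take each of the three corresponding cuts with weight $\frac12$ for each side on which $c$ can be put, and add $\frac12\delta(\{c\})$. This shows that $x$ is in the cone.

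Suppose that some sets $S_v$ realize $x$, with $S_a=\emptyset$. The triangle inequalities through $a$ and $b$ force $|S_i\triangle S_j|=2$ for $i\in\{1,2\}$ and $j\in\{3,4\}$. The pairs $12$ and $34$ are also at distance $2$: in $H_7$ they are edges, and in $K_{4,4}$ we use $a$ and $a'$. Hence $S_1,S_2,S_4$ are distinct singletons and $S_3$ is their union. A set at distance $2$ from all three singletons is either $S_3$ or a fourth singleton. Neither is at distance $2$ from $S_3$, so there is no choice for $S_c$.
\end{proof}

\section{Positive Results}

\subsection{Sums}
We can now decide when a 2-sum is in $\h$. Note that $G+_fC_3$ is $G$ with $f$ subdivided once. The sufficiency proof below is the interval argument of~\cite{GHD}.

\begin{theorem}\label{twosum}
Let $G_1,G_2$ be 2-connected graphs meeting in an edge $f=uv$. Then $G:=G_1+_fG_2$ is in $\h$ if and only if the following hold.
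\begin{enumerate}
\item $G_1,G_2\in\h$.
\item At least one of $G_1,G_2$ has the lattice endpoint property at $f$.
\item For $\{i,j\}=\{1,2\}$: if $u$ and $v$ have a common neighbour in $G_j$, then $G_i+_fC_3\in\h$, and otherwise $G_i\setminus f\in\h$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $G\in\h$. Each $G_i$ is a contraction of $G$, which gives (1), and (2) is Theorem~\ref{twowild}. For (3), let $d=2$ if there is a common neighbour and $d=3$ otherwise. Let $G'$ be $G_i$ with $f$ replaced by a path $u=z_0,\dots,z_d=v$. Map $G$ to $G'$ by fixing $V(G_i)$ and sending $z\in V(G_j)$ to $z_{\min(k,d)}$, where $k$ is the distance from $u$ to $z$ in $G_j\setminus f$. Edges go to edges or vertices, and cuts pull back to cuts. So each $x\in\cone(G')\cap\lattice(G')$ pulls back to a vector in $\intcone(G)$.

If $d=2$, then a subgraph of $G$ is mapped isomorphically onto $G'$, so $x\in\intcone(G')$. If $d=3$, then each $y\in\cone(G_i\setminus f)\cap\lattice(G_i\setminus f)$ extends to such an $x$: give the path the weights $(M,M,M)$ or $(M,M,M+1)$, for $M$ large. Restricting back, we get $y\in\intcone(G_i\setminus f)$.

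Conversely, assume (1)--(3) and let $x\in\cone(G)\cap\lattice(G)$. Let $I_i$ be the interval of the restriction of $x$ to $G_i\setminus f$. These two intervals meet. By (1) and gluing, it is enough to find an integer in $I_1\cap I_2$ with the parity of the $u$--$v$ paths under $x$. The graphs in (3) are subgraphs of $G$, so $x$ restricts to a sum of cuts of $G_i\setminus f$. The number of these cuts separating $u$ from $v$ lies in $I_i$ and has the right parity. This settles the case $I_i\subseteq I_j$. If neither interval contains the other, then each has a non-zero endpoint lying in the other, and we apply (2).
\end{proof}

For 3-sums we have to round several coordinates at once.

\begin{lemma}\label{round}
Let $G\in\hs$, $y\in\cone(G)$ and $U\subseteq V(G)$. Call a value \emph{good} for an edge $g$ if it is an integer congruent to $\delta(U)_g$ modulo $2$. Then the other entries of $y$ can each be rounded up or down to the next good value so that the result is in $\intcone(G)$.
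\end{lemma}

\begin{proof}
Let $\ell_g\le y_g\le h_g$ be the nearest good values. Choose $z\in\cone(G)$ with $\ell\le z\le h$ such that the set $F$ of edges where $z$ is not good is minimal. Let $P$ be the set of points of $\cone(G)$ that agree with $z$ outside $F$. Every $z'\in P$ has $\ell_g<z'_g<h_g$ for all $g\in F$, since otherwise moving from $z$ towards $z'$ would shrink $F$. In particular, $P$ is bounded, so $F$ contains no non-empty cut.

As $G\setminus F\in\h$, the restriction of $z$ to $G\setminus F$ is a sum of cuts. The same vertex sets give a point $z'\in P\cap\intcone(G)$. Modulo $2$, the vector $z'-\delta(U)$ is a cut contained in $F$, so it is zero. Thus every entry of $z'$ is good. Hence $F=\emptyset$ and $z=z'$.
\end{proof}

\begin{lemma}\label{sum}
Let $G_1\in\hs$ and a $K_5$-minor-free graph $G_2$ meet in a clique $K$ with at most three vertices. Then $G_1\oplus_KG_2\in\hs$.
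\end{lemma}

\begin{proof}
Deleting edges outside $K$ preserves the hypotheses. So it suffices to show that $G:=(G_1\oplus_KG_2)\setminus D$ is in $\h$ for $D\subseteq E(K)$. Let $x\in\cone(G)$ be congruent to $\delta(U)$ modulo $2$, and extend it to $y\in\cone(G_1\oplus_KG_2)$. Apply Lemma~\ref{round} to $G_1$. This changes only entries in $D$.

A chordless circuit of $G_2$ other than $K$ has at most one edge in $K$. So each of its cycle inequalities either avoids $D$ or bounds one entry in $D$ by a good value, and it survives the rounding. The cycle inequalities of $K$ hold because $K\subseteq G_1$. By Lemma~\ref{noK5}, the rounded vector restricts to a point of $\intcone(G_2)$. Now glue.
\end{proof}

\begin{theorem}\label{threesum}
Let $G_1,G_2$ be 3-connected graphs meeting in a triangle $K$. Then $G_1\oplus_KG_2\in\hs$ if and only if $G_1,G_2\in\hs$ and at least one of them is $K_5$-minor-free.
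\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{sum}. If both graphs have $K_5$-minors, then Lemma~\ref{structure}(2) gives an $H_7$-minor of the sum, and Theorem~\ref{h7} applies.
\end{proof}

To \emph{reduce} a vertex $v$ of degree at most three is to delete it and make its neighbours pairwise adjacent. We write $G_v$ for the result, which has no more edges than $G$. Taking $G_2$ complete in Lemma~\ref{sum} gives the following.

\begin{corollary}\label{reduce}
If $G_v\in\hs$, then $G\in\hs$.
\end{corollary}

\subsection{Uncontractions of $K_5$}
We need a lemma about three sets $S_1,S_2,S_3$. Regard the subsets $\sigma\subseteq\{1,2,3\}$ as the vertices of a cube, odd or even according to $|\sigma|$. Think of $n_\sigma$ as the number of elements with \emph{pattern} $\sigma$, meaning those that lie in $S_i$ exactly when $i\in\sigma$. We allow $n$ to be real, and put
\[
L=\sum_\sigma n_\sigma,\qquad s_i=\sum_{\sigma\ni i}n_\sigma,\qquad y_{ij}=\sum_{\sigma\ni i,j}n_\sigma .
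\]

\begin{lemma}\label{cube}
Fix $L,s_1,s_2,s_3$.
\begin{enumerate}
\item The sums $n_\sigma+n_\rho$, for $\sigma$ odd and $\rho$ even, are determined by $y$. A given $y$ comes from some $n\ge0$ if and only if these sums are non-negative. If $L,s,y$ are integral, then so are the sums, and $n$ can be chosen integral.
\item Let $L,s$ be integral. Impose an integer lower bound on each $n_\sigma$, and any integer bounds on the $y_{ij}$. If there is a real solution, then there is an integer solution.
\end{enumerate}
\end{lemma}

\begin{proof}
By inclusion--exclusion, $n_\sigma$ is an integer combination of $L,s,y$, plus $n_{123}$ if $\sigma$ is odd and minus $n_{123}$ if $\sigma$ is even. This gives (1).

For (2), translate $n$ so that its lower bounds are zero. For adjacent $\sigma,\rho$, the condition $n_\sigma+n_\rho\ge0$ is an integer bound on one $y_{ij}$. The other four sums are antipodal, and have coefficient $\pm1$ on each $y_{ij}$. Two different antipodal sums add up to two adjacent sums.

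Take a real solution $y$, and consider all ways to round its entries up or down. Every rounding satisfies all bounds on single entries. Suppose that two roundings differ in at most one entry and make two different antipodal sums negative. At the first rounding, these sums are at most $-1$ and at most $0$. Their total is then negative, a contradiction. So if every rounding failed, the same antipodal sum would be negative at all of them, and hence at $y$.
\end{proof}

Let $K_{3,3,1}^-$ be $K_{3,3,1}$ with an edge at its vertex of degree six deleted.

\begin{lemma}\label{hubs}
The graphs $K_{3,3,1}$, $K_{3,3,1}^-$ and $K_{2,2,1,1}$ are in $\h$.
\end{lemma}

\begin{proof}
Each graph has vertices $0,1,2,3$ and edges $01,02,03$. Its other vertices, the \emph{hubs}, are pairwise non-adjacent and are joined to all of $0,1,2,3$, except that one hub of $K_{3,3,1}^-$ misses $0$. The first two graphs have three hubs. The third has two hubs and the further edges $13,23$.

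Let $x$ be in the cone and the lattice, and fix an integer $L$ larger than the total weight of $x$. We seek subsets $S_v$ of an $L$-element set, with $S_0=\emptyset$. Thus $s_i=x_{0i}$ and $n_\emptyset>0$, and an edge $ij$ fixes $y_{ij}$ at an integer. Once $n$ is chosen, the hubs can be placed independently.

A hub $z$ missing $0$ requires
\[
|x_{iz}-x_{jz}|\le s_i+s_j-2y_{ij}\le x_{iz}+x_{jz}.
\]
These are integer bounds on the $y_{ij}$. If an integral $n$ meets them, then $S_z$ exists, by $K_4\in\h$ and gluing along $\{1,2,3\}$.

For any other hub $z$, let $\mu_\sigma$ count the elements of $S_z$ with pattern $\sigma$. We require
\begin{equation}\label{zono}
0\le\mu_\sigma\le n_\sigma,\qquad \sum_\sigma\mu_\sigma(1,\chi^\sigma)=m,
\end{equation}
where $m\in\mathbb Z^4$ has entries $x_{0z}$ and $(x_{0z}+x_{0i}-x_{iz})/2$. So $m$ must lie in a zonotope. Hence~\eqref{zono} has a real solution if and only if
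\[
u(m)\le\sum_\sigma n_\sigma\max\{u(1,\chi^\sigma),0\}
\]
for each linear form $u$ that vanishes on three independent vectors $(1,\chi^\sigma)$. Take $u$ integral and primitive. Three vertices of the cube span a face, a diagonal plane, or the plane through the neighbours of a vertex $\tau$. Up to an additive integer, the right side is $0$, $\pm y_{ij}$, or $n_\tau$ respectively. By Lemma~\ref{cube}(2), there is therefore an integral $n\ge0$ that meets the real conditions for all hubs.

Choose a solution of~\eqref{zono} with as few non-integer entries as possible. The vectors $(1,\chi^\sigma)$ at these entries are independent. Every independent set of such vectors extends to a basis of $\mathbb Z^4$, except for the four odd vertices and the four even vertices, which generate sublattices of index two. So if $\mu$ is not integral, then its non-integer entries are halves of odd integers and fill one parity class. Each vector of the other class is a combination of these four with coefficients $\pm\frac12$. If some $\sigma$ in the other class has $n_\sigma\ge1$, then we can change $\mu_\sigma$ by one and obtain an integer solution. As $n_\emptyset>0$, a hub can fail only if no odd pattern occurs and $\mu_\sigma\in\frac12+\mathbb Z$ for all even $\sigma$.

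Suppose that some hub fails. Pick four elements, one with each even pattern. We regard each of them as lying half in every failing hub, with all other elements wholly in or out. We shall change $S_1,S_2,S_3$ on these four elements so that each still contains two of them and some odd pattern occurs. Then~\eqref{zono} remains solvable for the failing hubs, and so it becomes solvable in integers. There are two such changes.
\begin{itemize}
\item[(A)] Two of the elements have patterns differing in coordinates $i$ and $j$. Exchange their membership in $S_i$. Among the $y$'s, only $y_{ij}$ changes. A placed hub $S_z$ remains valid if it does not separate the two elements.
\item[(B)] Give the four elements the four odd patterns. Then $y$ does not change. A placed hub that contains exactly two of the elements agrees on them with some $S_i$ or its complement. It remains valid if we change it along with $S_i$.
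\end{itemize}
In the first two graphs, at most two hubs have been placed. Either some pair of the elements is separated by neither, and we use (A), or each contains exactly two of the elements, and we use (B). In $K_{2,2,1,1}$, at most one hub has been placed, and (A) is allowed for the pairs of patterns $\{\emptyset,12\}$ and $\{13,23\}$. If the hub separates both pairs, we use (B).
\end{proof}

\begin{theorem}\label{rank}
Every connected graph with $|E|\le|V|+5$ is in $\hs$. In particular, so is every uncontraction of $K_5$.
\end{theorem}

\begin{proof}
We ignore isolated vertices and proceed in three steps.

\emph{Graphs with at most $13$ edges are in $\hs$.} By induction and Corollary~\ref{reduce}, we may assume that all proper subgraphs are in $\h$ and that the minimum degree is at least four. The graph is then $K_5$, the octahedron or $K_{2,2,1,1}$, and all three are in $\h$.

\emph{A graph $G$ with $14$ edges and a vertex $v$ of degree at most three is in $\hs$.} By induction on $|V|$ and the first step, we may assume that $G_v$ has $14$ edges and minimum degree at least four. So the neighbours of $v$ form a triangle $\Delta$ of $G_v$ with no edge in $G$, and $G_v$ is $K_6\setminus e$, $H_7$ or the square of a 7-cycle. If $G_v=K_6\setminus e$ and $\Delta$ avoids both ends of $e$, then $G=K_{3,3,1}^-$, and we use Lemma~\ref{hubs} and the first step. In every other case, $\Delta$ has a vertex $p$ of degree four in $G_v$ whose two neighbours outside $\Delta$ are adjacent. Then $p$ has degree three in $G$, and $G_p$ has at most $13$ edges.

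Every edge of $K_{3,3,1}$ has an end of degree four. So this step and Lemma~\ref{hubs} also give $K_{3,3,1}\in\hs$.

\emph{The general case.} Reducing a vertex of degree one or two preserves the hypothesis, so we may assume that the minimum degree is at least three. Then $|V|\le10$, and the previous steps apply unless the graph is cubic on ten vertices. If it has a triangle, reduce a vertex of the triangle. Otherwise, if it has a 4-cycle, reduce two opposite vertices of the cycle. Either way we get at most $14$ edges on at least eight vertices, and the previous steps apply. The remaining graph is the Petersen graph. Reducing the three neighbours of one of its vertices gives $K_{3,3,1}$.
\end{proof}

Let $\U$ be the set of graphs obtained from $K_5$ by splitting some of its vertices, possibly none, into two adjacent vertices of degree three. These are exactly the connected graphs with minimum degree at least three, $|E|=|V|+5$ and a $K_5$-minor. Let $G\in\U$, and let $Z$ be a matching with $G/Z=K_5$. A pentagonal inequality of $G/Z$ \emph{lifts} to $G$ by putting coefficient $2$ on each edge of $Z$. This is an instance of the node splitting of~\cite{BM}. The lift is valid, since moving an end of a cut edge of $Z$ across the cut does not increase the weight.

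\begin{theorem}\label{facets}
For $G\in\U$, each facet of $\cone(G)$ is a non-negativity inequality, a cycle inequality, or a switching of a lifted pentagonal inequality.
\end{theorem}

\begin{proof}
Let $w$ be a facet and $m=|E(G)|$. If $w_g=0$ for some edge $g$, then $w$ is a facet for the $K_5$-minor-free graph $G\setminus g$, and Lemma~\ref{noK5} applies. So assume that $w$ has full support. We use induction, starting from Lemma~\ref{complete}, so let $m\ge11$.

Let $z$ have degree three, and let its edges $g_1,g_2,g_3$ have coefficients $|w_1|\ge|w_2|\ge|w_3|$. Switch so that $w_1>0$. Moving $z$ across a root that contains $g_1$ changes the weight by $-w_1\pm w_2\pm w_3$. Hence $w_1\le|w_2|+|w_3|$.

Suppose that equality holds. Then each root containing $g_1$ differs by one fixed vector from a root avoiding $g_1$. So the roots avoiding $g_1$ span at least $m-2$ dimensions. They are cuts of the multigraph $G/g_1$, which has $m-1$ edges. Not all of its cuts are roots, since some edge of $G/g_1$ is parallel to no other and has a non-zero coefficient. It follows that $G/g_1$ is simple and that $w$ restricts to a facet of its cone with full support. By Lemma~\ref{noK5}, $G/g_1$ has a $K_5$-minor, so $G/g_1\in\U$. By induction, the restriction is a multiple $\lambda$ of a switched lift, for some matching $Z'$. The contracted vertex has degree at least four, so $Z'$ misses it. Thus $|w_2|=|w_3|=\lambda$ and $w_1=2\lambda$, and $w$ comes from the matching $Z'\cup\{g_1\}$. A lift is even on all cuts and has a coefficient $\pm1$, so $\lambda=1$.

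We may now assume that $|w_1|<|w_2|+|w_3|$ at every vertex of degree three. Let $J$ be an independent set of such vertices, and let $G_J$ be obtained by reducing them all. For $z\in J$, the sides of its neighbours $p_1,p_2,p_3$ determine a unique side for $z$ that minimizes the weight. With $z$ on that side, the entries of a cut at $z$ are linear functions of its entries on the triangle $p_1p_2p_3$. This is because the three non-empty cuts of a triangle are linearly independent, and the empty cut is a root.

So the roots of $w$ are images, under one linear map, of roots of a valid inequality $w'$ for $G_J$. The edges avoiding $J$ contribute their own coefficients to $w'$, and $z$ contributes
\begin{equation}\label{star}
\operatorname{sign}(w_iw_j)\,(|w_i|+|w_j|-|w_k|)/2\ne0
\end{equation}
to $p_ip_j$, where $\{i,j,k\}=\{1,2,3\}$. The roots of $w$ span $m-1$ dimensions. If $w'=0$, then each edge of $G_J$ receives at least two contributions, and $m-1\le|E(G_J)|\le m/2$, which is false. So $m-1\le|E(G_J)|-1$. Thus $G_J$ has exactly $m$ edges, and $w'$ is a facet of its cone.

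Suppose that $k$ vertices of $K_5$ were split. The vertices of degree three induce a graph $B$ with $2k$ vertices and $k+\binom k2$ edges. Since reductions lose no edges, $B$ has no cycle of length three or four. Also, $B$ has no independent set $J$ of size $k$, as $G_J$ would have five vertices and $m\ge11$ edges. This rules out $k\le2$, where $B$ is a forest, and $k=3$, by Ramsey's theorem.

If $k=4$, delete from $B$ a vertex of degree at most two and its neighbours. The rest has at least five vertices, no triangle and no independent set of size three, so it is a 5-cycle. Each deleted neighbour has at most one neighbour on this cycle. So $B$ has at most nine edges rather than ten.

Hence $k=5$, and $G$ is the Petersen graph. Taking $|J|=4$ gives $G_J=K_6$. By~\eqref{star}, the coefficients of $w'$ on some triangle have a positive product. This contradicts Lemma~\ref{complete}.
\end{proof}

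\subsection{Excluded minors}
The four non-edges of $\kp$ are equivalent under its automorphisms, so $H_6$ is well defined. Both $H_6$ and $H_{10}^-$ have $\kp$ as a proper minor. Thus the next theorem extends the result of~\cite{GHD} on $\kp$-minor-free graphs.

\begin{lemma}\label{h6free}
A 3-connected $H_6$-minor-free graph is $K_5$-minor-free or belongs to $\U$.
\end{lemma}

\begin{proof}
We use Lemma~\ref{structure}(1). Splitting a vertex of a graph in $\U$ into vertices of degree at least three gives a graph in $\U$. Suppose that a new edge is added to $G\in\U$, where $G/Z=K_5$. It joins two branch sets of this $K_5$, and these are already joined by an old edge. The two edges have different ends in one of the branch sets, which is therefore an edge of $Z$. Contracting the other edges of $Z$ gives $H_6$.
\end{proof}

\begin{theorem}\label{main}
Every graph with neither $H_6$ nor $H_{10}^-$ as a minor is in $\h$. Thus an $H_6$-minor-free graph is in $\hs$ if and only if it has no $H_{10}^-$-minor. The first statement remains true with a graph $F$ in place of $H_6$ if and only if $F$ is a minor of $H_6$.
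\end{theorem}

\begin{proof}
Let $G$ be a minor-minimal counterexample to the first statement. By gluing, no clique with at most two vertices separates $G$. By Lemmas~\ref{h6free} and~\ref{noK5} and Theorem~\ref{rank}, $G$ is not 3-connected. So $G=G_1+_fG_2$, where $G_1$ and $G_2$ are 2-connected proper minors of $G$.

Call a side $(G_i,f)$ \emph{heavy} if it has a $\kp$-minor in which $f$ plays the role of $e$. The two sides are not both heavy, since $G$ has no $H_{10}^-$-minor. Among all such decompositions, choose one with $(G_1,f)$ not heavy and $|V(G_1)|$ minimum.

We claim that $G_1$ is a triangle or is 3-connected. If not, let $\{p,q\}$ separate $G_1$, and let $C$ be a component of $G_1-\{p,q\}$ containing no end of $f$. Then $C\cup\{p,q\}$, with an edge $pq$, is a smaller side of a 2-sum decomposition of $G$. So it is heavy. Contracting two disjoint paths from $\{p,q\}$ to the ends of $f$ shows that $(G_1,f)$ is heavy, a contradiction.

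So $G_1$ is $K_5$-minor-free or belongs to $\U$. In the first case it is tame at $f$, by Lemma~\ref{noK5}. In the second case, if it is not tame at $f$, then Theorem~\ref{facets} gives a matching $Z\ni f$ with $G_1/Z=K_5$. Contracting $Z\setminus\{f\}$ shows that $(G_1,f)$ is heavy. Hence $G_1$ is tame at $f$. Lemma~\ref{tame}, Theorem~\ref{ghd}(2) and minimality now give $G\in\h$. The second statement follows from Theorem~\ref{ghd}(1).

Finally, $K_6\setminus e$ and $H_7$ are outside $\h$ and are too small to have an $H_{10}^-$-minor. So a suitable $F$ is a minor of both. It has at most six vertices, and is therefore a minor of $H_7/g$ for some edge $g$. Each such graph is either $H_6$ or its subgraph $K_{3,3}$ plus an edge.
\end{proof}

\subsection{Graphs with one crossing}
A \emph{patch} is a plane graph $T$ bounded by a 4-cycle $abcd$, all of whose inner faces are triangles. We call $a,b,c,d$ its \emph{corners}, and write $T^\times$ for $T$ with $ac$ and $bd$ added where missing. A patch is \emph{decomposable} if it is a 4-cycle with a chord, or if a path of length two between opposite corners, through an inner vertex, cuts it into two decomposable patches.

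\begin{lemma}\label{decomp}
If every triangle of a patch $T$ bounds a face and $T^\times$ has no $(K_6\setminus e)$-minor, then $T$ is decomposable.
\end{lemma}

\begin{proof}
We may assume that $abcd$ has no chord. Suppose that an inner vertex $m$ is adjacent to $b$ and $d$, giving patches $T_1\ni a$ and $T_2\ni c$. As $bd$ is not a chord, $T_2-\{b,d\}$ has a path from $m$ to $c$. Contracting it shows that $T_1^\times$ is a minor of $T^\times$. The same holds for $T_2^\times$, and we use induction.

So assume that no inner vertex is adjacent to opposite corners. The inner neighbours of each corner form a path. Consecutive paths share only the third vertex of the face on the corresponding side, and opposite paths are disjoint. So these paths form a cycle through the four distinct third vertices $m_1,\dots,m_4$. Divide the cycle into four arcs, one containing each $m_i$, and extend the arcs to a partition of the inner vertices into connected sets. The disc inside the cycle is triangulated, so by the Hex lemma two opposite sets are adjacent. Each $m_i$ has a neighbour in $\{a,c\}$ and one in $\{b,d\}$. Contracting the four sets and the edges $ac$ and $bd$ gives a $(K_6\setminus e)$-minor.
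\end{proof}

Fix $x\in\lattice(T)$ and an integer $L$ larger than twice the total weight of $x$. We keep the same $L$ for subpatches. A \emph{solution} is a non-negative weighting of the cuts of $T$, including the empty cut, that has total weight $L$ and sums to $x$. The \emph{trace} of a cut is the bipartition that it induces on the corners. A cut has \emph{class} $sj\in\{0,1\}^2$, where $s=1$ if it separates $b$ from $d$, and $j=1$ if it separates $a$ from $c$. Each class contains two traces. Let $n_{sj}$ be the weight of the class, and let $t_{sj}$ be the smaller of the weights of its two traces. We call the $2\times2$ array $t$ the \emph{table} of the solution. The empty cut always has weight at least $1$, so $n_{00}\ge1$.

Encode the sides of a cut by signs $\sigma_v=\pm1$. The difference between the weights of the two traces of a class is the weighted sum of
\[
\tfrac14\sigma_a\sigma_b(1\pm\sigma_b\sigma_d)(1\pm\sigma_a\sigma_c)=\tfrac14(\sigma_a\sigma_b\pm\sigma_a\sigma_d\pm\sigma_b\sigma_c\pm\sigma_c\sigma_d).
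\]
It is therefore determined by $L$ and $x$, and it is an integer because $x$ is even on $abcd$. So $n_{sj}-2t_{sj}$ is a fixed non-negative integer, and $t$ determines the weights of all traces. The same formula shows that all tables have the same integer total. It also shows that the row sums of $t$ are integers exactly when $n_{10}+n_{11}\equiv x_{ab}+x_{ad}\pmod 2$, and similarly for columns.

Let $Q(T)$ be the set of tables of solutions. A table is \emph{realizable} if it comes from an integer solution. The next lemma is a Kempe chain argument.

\begin{lemma}\label{kempe}
Two cuts with the two traces of one class can be replaced by two cuts with the same sum that have the two traces of another class in the same row or column. In particular, for $t\in Q(T)$, any entry can be moved entirely into its two adjacent entries, in some proportions, without leaving $Q(T)$.
\end{lemma}

\begin{proof}
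Let the cuts be $\delta(S)$ and $\delta(S')$. The cut $\delta(S\triangle S')$ separates $\{a,c\}$ from $\{b,d\}$. By planarity, deleting its edges leaves a component $X$ with exactly one corner. As $\delta(X)\subseteq\delta(S)\triangle\delta(S')$, the cuts $\delta(S\triangle X)$ and $\delta(S'\triangle X)$ are as required.
\end{proof}

Let $t^+$ be obtained from $t$ by subtracting $1$ from $t_{00}$ and $t_{11}$ and adding $1$ to $t_{01}$ and $t_{10}$. Call an integer table $t\in Q(T)$ \emph{special} if $n_{01}=n_{10}=0$, $t^+\in Q(T)$, and no row or column sum of $t$ is maximum or minimum over $Q(T)$.

\begin{lemma}\label{tables}
Let $T$ be decomposable, with $Q(T)\ne\emptyset$.
\begin{enumerate}
\item Among the arrays with the right total, $Q(T)$ is defined by integer lower and upper bounds on the entries, the row sums and the column sums.
\item Every integer table in $Q(T)$ is realizable or special.
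\end{enumerate}
\end{lemma}

\begin{proof}
For a 4-cycle with a chord, $Q(T)$ is given by $t\ge0$ and fixed integer row or column sums, and all its integer tables are realizable. Rotating the corners transposes the table. So we may assume that $T$ is composed of patches $T_1$ and $T_2$, with corners $a,b,m,d$ and $m,b,c,d$, for which the lemma holds.

Consider $t^1\in Q(T_1)$, $t^2\in Q(T_2)$ and an array $t\ge0$ for $T$, all three giving the same weight $L_s$ to the cuts in row $s$. Let $p_s$, $q_s$ and $r_s$ be the weights that they give to class $s1$. We claim that they come from one solution on $T$ if and only if
\begin{equation}\label{tri}
|p_s-q_s|\le r_s\le p_s+q_s,\qquad p_s+q_s+r_s\le2L_s\qquad(s=0,1).
\end{equation}
Apply Lemma~\ref{cube}(1) in each row, to the three sets of cuts that separate $b$ from $a$, from $m$ and from $c$. The adjacent sums are weights of traces, and the antipodal sums are half the slacks in~\eqref{tri}. The resulting $n_\sigma$ tell us how to pair cuts of $T_1$ with cuts of $T_2$ that agree on $b,m,d$. This proves the claim. It also shows that if $t^1,t^2$ are realizable and $t$ is integral, then~\eqref{tri} makes $t$ realizable. Note that any solutions on $T_1$ and $T_2$ with the same $L_s$ can be paired in some way.

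\medskip
\emph{Proof of (1).} Put $\ell_s=L_s/4$, and let $Y_s$, $Z_s$, $W_s$ be $\ell_s-p_s/2$, $\ell_s-q_s/2$, $\ell_s-r_s/2$. Up to additive constants, the entries in row $s$ of $t^1$, $t^2$, $t$ are $\ell_s\pm Y_s$, $\ell_s\pm Z_s$, $\ell_s\pm W_s$. The half slacks in~\eqref{tri} are
\begin{equation}\label{signs}
\ell_s+\eta Y_s+\zeta Z_s+\eta\zeta W_s\qquad(\eta,\zeta=\pm1).
\end{equation}
The row bounds for $T_1$ and $T_2$ are integer row bounds for $t$. Their entry bounds each involve one of $Y_0,Z_0,Z_1,Y_1$. Their column bounds involve $Y_0+Y_1$ or $Z_0+Z_1$. So every inequality in two of these variables lies on an edge of the 4-cycle $Y_0Z_0Z_1Y_1$.

By Farkas' lemma, $Q(T)$ is defined by $t\ge0$ and the non-negative combinations of these inequalities in which the four variables cancel. Two different expressions~\eqref{signs} in the same row add up to the weight of a class of $T_1$, $T_2$ or $T$. So such a pair can be replaced by an entry bound. Two opposite column bounds add up to a trivial inequality. Hence we need only combinations with at most one inequality on each edge of the cycle. A minimal one is either the sum around the cycle, or the sum along a path, possibly trivial or closed, together with an entry bound at each end.

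In the result, each use of~\eqref{signs} contributes one entry of $t$. The two entry bounds, if present, contribute two terms of the form $\pm\ell_s$. As $\ell_0+\ell_1$ is constant, these amount to a constant, or to a constant plus a row sum. So the result is $g(t)\ge\gamma$, where $g$ is a sum of at most one entry from each row and at most one row sum. Here $\gamma$ is an integer, since every slack that we added is an integer on integer arrays.

Thus $g$ has coefficients in $\{0,1,2\}$, with at most one $2$. By Lemma~\ref{kempe}, the inequality stays valid when a $2$ is lowered to $1$, and this only strengthens it. If $g$ is now the sum of a diagonal, then Lemma~\ref{kempe} gives $\gamma\le0$, and the inequality is redundant. Otherwise it is trivial or bounds an entry, a row sum or a column sum.

\medskip
\emph{Proof of (2).} Let $t\in Q(T)$ be integral. This fixes $L_0$ and $L_1$. For $v\in\{a,m,c\}$, let $\lambda_s(v)$ be the smaller of the weights of the cuts in row $s$ that do and do not separate $v$ from $b$. These numbers depend only on $x$ and $L_s$. In any of the three patches with $v$ as a corner, each entry in row $s$ is at most $\lambda_s(v)$. Equality holds if the corresponding class has all the weight of its row.

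Take $t^1,t^2$ satisfying~\eqref{tri}. We try to round each of $p_0,q_0,q_1,p_1$ up or down to an adjacent value that makes its row of $t^1$ or $t^2$ integral. All entry bounds survive. An inequality on an edge of the cycle forbids at most one of the four roundings of its two variables, and it forbids none if one of them needs no rounding. As in Lemma~\ref{cube}, two roundings that differ in at most one variable cannot make two different expressions~\eqref{signs} of a row negative. The column bounds can forbid only (up, up) and (down, down). So each edge forbids at most one rounding, or exactly two opposite ones.

If some edge forbids at most one rounding, then the other three edges allow two opposite roundings of all four variables, and one of these works. Suppose instead that each edge forbids two. Then all entries of $t^1$ and $t^2$ are non-integers, and the column sums are constant on $Q(T_1)$ and on $Q(T_2)$. Also, in each row, two opposite expressions~\eqref{signs} have sum at most zero, so one class of $T$ has weight zero. In row $0$ this gives $r_0=0$ and $p_0=q_0$. If $r_1=0$, then rounding $p_0,q_0$ up and $p_1,q_1$ down works.

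Otherwise $r_1=L_1=p_1+q_1$, and we show that $t$ is special. We have $t_{00}=\lambda_0(a)\ge t^1_{00}>0$, and likewise $t_{11}>0$. Round $(p_0,p_1)$ as (up, down). If $(q_0,q_1)$ is rounded in the same way, then~\eqref{tri} holds for $(r_0,r_1)=(0,L_1-2)$ and for $(2,L_1-2)$. If it is rounded in the opposite way, then~\eqref{tri} holds for $(2,L_1)$. So $t^+\in Q(T)$, and the column sums of $t$ are not extreme. In $T_1$ and $T_2$, all entries are positive and Lemma~\ref{kempe} cannot change the column sums. So it lets us both increase and decrease $L_1$ in each of them, and the row sums of $t$ are not extreme.

We may now assume that $t^1$ and $t^2$ are integral. If both are realizable, we are done. By symmetry, suppose that $t^1$ is not. Then it is special, so
\[
(p_0,p_1)=(0,L_1),\qquad (r_0,r_1)=(q_0,L_1-q_1),\qquad \lambda_0(m),\lambda_1(m)\ge1.
\]
By (1) and the definition of special, each of the choices
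\begin{equation}\label{three}
(p_0,p_1)=(2,L_1),\quad(0,L_1-2),\quad(2,L_1-2)
\end{equation}
gives a table in $Q(T_1)$. These tables are not special, so they are realizable. If $q_0>0$ or $0<q_1<L_1$, then $t^2$ is not special, and the first or second choice respectively preserves~\eqref{tri}. So $t$ is realizable. Two cases remain.

Suppose that $(q_0,q_1)=(0,L_1)$, so that $r_0=r_1=0$. Then some pair in~\eqref{three} is realizable in $T_2$. If $t^2$ is special, this holds as for $t^1$. If $t^2$ is realizable, apply Lemma~\ref{kempe} to two cuts of class $00$ and to two cuts of class $11$. Either one of these moves stays in its row, or the two together give $(t^2)^+$. Using the same pair in $T_1$ realizes $t$.

Finally, suppose that $(q_0,q_1)=(0,0)$, so that $(r_0,r_1)=(0,L_1)$. Then $t^2$ is realizable, since $L_1>0$. Apply Lemma~\ref{kempe} to two cuts of class $00$ and to two cuts of class $10$. If either move stays in its row, then $(2,0)$ or $(0,2)$ is realizable in $T_2$. Together with the first or second choice in~\eqref{three} respectively, it realizes $t$. Otherwise $L_1$ can be both increased and decreased in $T_2$, as it can in $T_1$. Moreover, \eqref{tri} holds with $r=p$ for each choice in~\eqref{three}. Hence $t$ is special.
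\end{proof}

\begin{theorem}\label{crossing}
Let $G$ have $n$ vertices, $3n-5$ edges and crossing number one. Then $G\in\h$ if and only if $G$ has no $(K_6\setminus e)$-minor. Moreover, $T^\times\in\h$ for every decomposable patch $T$.
\end{theorem}

\begin{proof}
We prove the last statement first. Let $x\in\cone(T^\times)\cap\lattice(T^\times)$, and take $L$ large. A decomposition of $x$ gives a table in $Q(T)$. Its row and column sums are fixed by $x_{bd}$ and $x_{ac}$, and they are integers. The arrays with these sums form a line. By Lemma~\ref{tables}(1), this line meets $Q(T)$ in a segment with integer ends. Let $t$ be one of them. Either $t$ is realizable, or $t$ is special and $t^+$ is realizable. Both tables have the required row and column sums, so $x\in\intcone(T^\times)$.

For the first statement, necessity is Theorem~\ref{ghd}(1). Conversely, turning the crossing into a vertex gives a plane graph with $3(n+1)-6$ edges, which is a triangulation. So $G=T^\times$ for a patch $T$. If a triangle of $T$ has vertices inside it, then $G$ is a 3-clique sum of a planar graph and a smaller graph of the same kind, and we use induction and gluing. Otherwise $T$ is decomposable, by Lemma~\ref{decomp}.
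\end{proof}

For example, the join of $K_2$ and $C_k$ is in $\h$ for every $k\ge3$. These graphs are 4-connected and non-planar.

\section{Open Problems}\label{open}

The problem from~\cite{GHD} of characterizing $\h$ remains open. For $\hs$ there is a finite list of excluded minors, by the graph minor theorem. All graphs with at most $13$ edges are in $\hs$, so $K_6\setminus e$ and $H_7$ are on this list. Every minor of $K_{4,4}$ with at most seven vertices is a minor of $K_{3,3,1}\in\hs$. Hence $K_{4,4}$ contains none of $K_6\setminus e$, $H_7$ and $H_{10}^-$ as a minor.

\begin{problem}
Is every graph with none of $K_6\setminus e$, $H_7$, $K_{4,4}$ and $H_{10}^-$ as a minor in $\h$?
\end{problem}

Our proof of Theorem~\ref{crossing} needs $x$ to be prescribed on the sides of every subpatch, so it does not cover graphs with fewer edges.

\begin{problem}
Is every $(K_6\setminus e)$-minor-free graph with crossing number one in $\h$?
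\end{problem}

Finally, it is conjectured in~\cite{GHD} that, for $G\in\h$, the graph $G\setminus f$ is in $\h$ if and only if $G+_fC_3$ is. We have not settled this. If it is true, then condition (3) of Theorem~\ref{twosum} simply says that $G_1\setminus f$ and $G_2\setminus f$ are in $\h$.

\end{document}
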